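\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mtr}{m_{\mathrm{tr}}}
\newcommand{\mco}{m_{\mathrm{co}}}
\newcommand{\Aff}{\mathrm{Aff}_d}
\DeclareMathOperator{\capa}{cap}

\title{A Capacity Threshold for Packing Lipschitz Images into Null Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

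\begin{document}

\begin{abstract}
A set of Lebesgue measure zero can contain a translate of every countable set but, by a theorem of Marstrand, it cannot contain a congruent copy of every smooth arc. We locate the transition between these two behaviours. The Lipschitz images in $\R^d$ of a uniform Cantor set can be packed into a null set if and only if the Cantor set has logarithmic capacity zero, whether copies are taken by translations, by congruences or by affine maps. When the capacity is positive, the least measure needed for translations is its $d$-th power, up to a logarithmic factor. We also extend Marstrand's theorem to every compact domain carrying a Dini measure. This is sharp in terms of Hausdorff measures, and it fails if the Dini condition is weakened to finite logarithmic energy.
\end{abstract}

\maketitle

\section{Introduction}

Many questions in geometric measure theory ask how small a set $E\subset\R^d$ can be if it has room for every member of a family $\cF$ of sets. We call $E$ a \emph{translation cover}, a \emph{congruence cover} or an \emph{affine cover} for $\cF$ if each member of $\cF$ is carried into $E$ by some translation, isometry or invertible affine map respectively. Write $\mtr(\cF)$ and $\mco(\cF)$ for the infimum of the measures of covers of the first two kinds. The first thing to decide about $\cF$ is whether it has a cover of measure zero. If it has none, one wants to estimate these infima.

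In this article we study the family
\[
\cL(T):=\{f(T)\;:\;f:T\to\R^d\text{ is $1$-Lipschitz}\}
\]
attached to a compact set $T\subset\R^n$. For countable $T$ and for $T=[0,1]$ the first question has classical and opposite answers, which we recall below. Our aim is to determine where the answer changes.

\subsection{Countable Domains}
Erd\H{o}s and Kakutani~\cite{EK} constructed a perfect null set on the line containing a similar copy of every finite set. If covers are not required to be closed, more is true. Let $E$ be a dense $G_\delta$ set of measure zero and let $K$ be countable. Then $\bigcap_{x\in K}(E-x)$ is nonempty by Baire's theorem, so $E$ contains a translate of $K$. Thus every countable $T$ has the following property.
\begin{itemize}
\item[\bf (N)] The family $\cL(T)$ has a translation cover of measure zero.
\end{itemize}

\subsection{The Interval}
For $T=[0,1]$ and $d=2$, finding $\mco(\cL(T))$ is Moser's worm problem; see~\cite{Wetzel}. Large families of curves do fit into planar null sets, including all circles~\cite{BR,Kinney} and all polygonal arcs~\cite{Ward}. Marstrand~\cite{Marstrand} proved that the family of all smooth arcs does not. In particular, the interval has the opposite property.
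\begin{itemize}
\item[\bf (P)] Every congruence cover for $\cL(T)$ has positive measure.
\end{itemize}

\subsection{Intermediate Domains}
These results leave open how large a domain must be for {\bf (P)} to hold. The natural test cases are the uniform Cantor sets $C(\br)$, whose $k$-th generation consists of $2^k$ intervals of length $r_k$. We show that their behaviour is governed by the single number
\begin{equation}\label{eq:c}
c(\br):=\prod_{k\ge0}r_k^{\,2^{-k-1}},
\end{equation}
which agrees with the logarithmic capacity of $C(\br)$ up to a factor of $3$. The transition therefore occurs among sets of Hausdorff dimension zero. For instance, if $r_k=\exp(-2^k/k^{\alpha})$ for all large $k$, then {\bf (N)} holds for $\alpha\le1$ and {\bf (P)} holds for $\alpha>1$.

\subsection{Outline}
Section~\ref{sec:cantor} introduces the Cantor sets $C(\br)$, together with the larger families $\cK(\br)$ of all compact sets with prescribed covering numbers. In Section~\ref{sec:upper} we construct small covers for these families. In Section~\ref{sec:gm} we prove an inequality for geometric means, from which all of our lower bounds are derived in Section~\ref{sec:lower}. The two sides combine to give our first main result, whose precise form is Theorem~\ref{thm:main}.

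\begin{thmA}[Informal]
For the families $\cL(C(\br))$ and $\cK(\br)$, in every dimension $d\geq1$:
\begin{itemize}
\item[\bf (N)] if $c(\br)=0$, there is a compact translation cover of measure zero;
\item[\bf (P)] if $c(\br)>0$, even affine covers have positive measure, and $\mtr$ equals $c(\br)^d$ up to a logarithmic factor.
\end{itemize}
\end{thmA}

Positivity does not depend on any regularity of the domain. Our second main result summarizes Theorem~\ref{thm:dini}, Corollary~\ref{cor:gauge} and the examples of Section~\ref{sec:sharp}.

\begin{thmB}[Informal]
Suppose that $T$ has positive Hausdorff measure for a gauge $h$ with $\int_0^1h(\rho)\,d\rho/\rho<\infty$. Then for each null set $E$ there is a smooth image of $T$ that no invertible affine map carries into $E$. The integral condition is sharp, and it cannot be replaced by the assumption that $T$ has positive logarithmic capacity.
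\end{thmB}

In particular, {\bf (P)} holds for every compact set of positive Hausdorff dimension. We do not obtain a necessary and sufficient condition for completely arbitrary compact domains; see Section~\ref{sec:concl}.

\subsection{Related Work}
The question of intermediate domains arises directly from Marstrand's theorem. We know of no earlier treatment of it, nor of a recorded conjecture about the threshold. Our arguments draw on two lines of work.
\begin{enumerate}
\item Null sets containing translates of parametrized families of curves and surfaces were constructed by Sawyer~\cite{Sawyer} and Wisewell~\cite{Wisewell}. The finite analogue of a translation cover is a subset of a group containing a translate of every $M$-element set. Such sets were studied by Alon, Bukh and Sudakov~\cite{ABS}. Lemma~\ref{lem:universal} is their random construction, arranged so that the constant factor tends to $1$ as $M$ grows. We need this because infinitely many of these factors will be multiplied together.

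\item The strategy of perturbing a curve at finer and finer scales, so as to defeat finer and finer nets of motions, is due to Marstrand~\cite{Marstrand}, who also treats larger families of transformations than the congruences. F\"assler and Orponen~\cite{FO} strengthened his planar theorem to a modulus estimate. Bounds for random measures that hold uniformly over a finite-dimensional family of parameters were developed systematically by Shmerkin and Suomala~\cite{SS}. An arc has polynomially many independent pieces at scale $\rho$, which leaves ample room for a union bound over motions. At our threshold there are only about $\log(1/\rho)$ pieces. We therefore follow an $\ell^p$ norm of geometric means over the net, with $p$ doubling at each step, and this also produces the correct power of the capacity.
\end{enumerate}

\subsection{Notation}
We fix $d\ge1$. Diameters and Lipschitz constants are Euclidean, and a \emph{dyadic number} is an integer power of $2$.

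\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ll}
\hline
Symbol & Meaning\\
\hline
$|E|$, $\#A$ & outer Lebesgue measure of $E$, cardinality of $A$\\
$|x|$, $\|x\|$ & Euclidean norm and maximum norm of $x$\\
$Q(x,b)$ & the cube $\{y\in\R^d:\|y-x\|\le b\}$\\
$\Aff$ & the group of invertible affine maps of $\R^d$\\
$\capa$, $\cH^h$ & logarithmic capacity, Hausdorff measure with gauge $h$\\
$\omega_\mu(\rho)$ & supremum of $\mu$ over closed axis-parallel cubes of side $\rho$\\
\hline
\end{tabular}
\end{center}

\section{Scale Sequences and Cantor Sets}\label{sec:cantor}

In this section we define the families appearing in Theorem~A and relate the product \eqref{eq:c} to capacity.

\begin{definition}
A \emph{scale sequence} is a nonincreasing sequence $\br=(r_k)_{k\ge0}$ of positive numbers with $r_0=1$. We denote by $\cK(\br)$ the family of nonempty compact subsets of $\R^d$ which, for each $k\ge0$, are unions of at most $2^k$ sets of diameter at most $r_k$.
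\end{definition}

Writing $\log(1/r_k)$ as a telescoping sum and exchanging the order of summation gives
\begin{equation}\label{eq:logc}
\log\frac1{c(\br)}=\sum_{k\ge1}2^{-k}\log\frac{r_{k-1}}{r_k}\in[0,\infty].
\end{equation}

\begin{definition}
A scale sequence is \emph{separated} if $r_k\le r_{k-1}/3$ for all $k\geq1$. In this case, start from $[0,1]$ and replace each interval of generation $k-1$ by the two closed intervals of length $r_k$ at its ends. The intersection of all generations is the \emph{uniform Cantor set} $C(\br)$. Its \emph{natural measure} gives mass $2^{-k}$ to each interval of generation $k$.
\end{definition}

Clearly $\cL(C(\br))\subset\cK(\br)$. If $s,t\in C(\br)$ share an interval of generation $k-1$ but none of generation $k$, then
\begin{equation}\label{eq:sep}
r_{k-1}/3\le|s-t|\le r_{k-1}.
\end{equation}
Hence the natural measure $\mu$ satisfies
\begin{equation}\label{eq:omega}
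\omega_\mu(\rho)\le2^{-k}\qquad\text{whenever }\rho<r_{k-1}/3.
\end{equation}
The next lemma is a form of Nevanlinna's classical criterion; see~\cite{Carleson}. It serves only to interpret $c(\br)$.

\begin{lemma}\label{lem:cap}
If $\br$ is separated, then $c(\br)/3\le\capa C(\br)\le c(\br)$.
\end{lemma}

\begin{proof}
Put $c=c(\br)$. By \eqref{eq:sep}, the potential $\int\log(1/|s-t|)\,d\mu(s)$ of the natural measure lies between $\log(1/c)$ and $\log(3/c)$ for every $t\in C(\br)$. The upper estimate bounds the energy of $\mu$ and gives the first inequality. If the capacity is positive, then by Frostman's theorem~\cite[Section 3.3]{Ransford} the equilibrium measure has potential at most $\log(1/\capa C(\br))$ everywhere. Computing its mutual energy with $\mu$ in both orders gives the second inequality.
\end{proof}

\section{Constructing Small Covers}\label{sec:upper}

Here we build translation covers on the line and then take products. The translation will be a sum of contributions from different scales, each of which moves finitely many clusters into a periodic set.

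\subsection{Universal Sets in Cyclic Groups}

\begin{lemma}\label{lem:universal}
For all integers $M,N\ge1$ there is a set $A\subset\Z/N\Z$ that contains a translate of every subset with at most $M$ elements and satisfies
\[
\frac{\#A}{N}\le\Big(\frac{eM^3\log(eN)}{N}\Big)^{1/M}.
\]
\end{lemma}

\begin{proof}
Define $p>0$ by $p^M=M^3\log(eN)/N$. If $p\ge1$, take the whole group. Otherwise put each element in $A$ independently with probability $p$.

Let $S$ be nonempty with $\#S\le M$. A given translate of $S$ meets $S+j$ for at most $M^2$ values of $j$, so a greedy choice yields at least $N/M^2$ pairwise disjoint translates. The probability that none of them lies in $A$ is at most $\exp(-p^MN/M^2)=(eN)^{-M}$. There are at most $N^M$ sets $S$, so the covering property fails with probability at most $e^{-M}<1/(M+1)$.

By Markov's inequality, $\#A\le(1+1/M)pN$ with probability at least $1/(M+1)$. Some $A$ therefore has both properties, and $1+1/M\le e^{1/M}$.
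\end{proof}

\subsection{Periodic Sets}
The \emph{density} of a periodic subset of $\R$ is the proportion of a period that it occupies. For $M,q\ge1$ put
\[
\beta(M,q):=\Big(\frac{2e^2M^4\log(eq)}{q}\Big)^{1/M}.
\]

\begin{lemma}\label{lem:periodic}
Let $1=\eta_0\ge\eta_1\ge\cdots$ and $M_1,M_2,\ldots\ge1$ be dyadic numbers, and set $q_k=\eta_{k-1}/\eta_k$. There are closed sets $F_k\subset\R$, $k\geq1$, with the following properties.
\begin{enumerate}
\item The set $F_k$ is a union of intervals $[j\eta_k,(j+1)\eta_k]$ with $j\in\Z$. It has period $\eta_{k-1}$ and density at most $\beta(M_k,q_k)$.
\item If each $K_k\subset\R$ is a union of at most $M_k$ sets of diameter at most $\eta_k$, then there is a single $v\in[0,1]$ such that $K_k+v\subset F_k$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q_k<2M_k$, then $\beta(M_k,q_k)\ge1$ and we take $F_k=\R$. Otherwise let $\ell_k=2M_k\eta_k$, so that $N_k=\eta_{k-1}/\ell_k$ is a positive integer. Let $A_k\subset\Z/N_k\Z$ be given by Lemma~\ref{lem:universal} with $M=M_k$, and put
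\[
F_k=\bigcup_{j\in\Z,\ j\bmod N_k\in A_k}\big[\,j\ell_k,\ (j+1)\ell_k+2\eta_k\,\big].
\]
Its density is at most $(1+1/M_k)\#A_k/N_k\le\beta(M_k,q_k)$, which proves (1).

For (2), we choose $v_k\in[0,\eta_{k-1}-\eta_k]$ inductively so that
\begin{equation}\label{eq:room}
K_k+v_1+\cdots+v_k+[0,\eta_k]\subset F_k.
\end{equation}
If $q_k<2M_k$, take $v_k=0$. Otherwise $K_k+v_1+\cdots+v_{k-1}$ is covered by intervals $[j\ell_k,(j+1)\ell_k+\eta_k]$, where $j$ runs over a set $S$ of at most $M_k$ integers. Choose $i\in\{0,\ldots,N_k-1\}$ with $S+i\subset A_k$ modulo $N_k$. Then $v_k=i\ell_k\le\eta_{k-1}-\eta_k$ satisfies \eqref{eq:room}. Since $\sum_{j>k}v_j\le\eta_k$ for every $k\ge0$, the sum $v=\sum_kv_k$ is as required.
\end{proof}

\subsection{The Upper Bound}
We read $c\log(e/c)$ as $0$ when $c=0$.

\begin{proposition}\label{prop:upper}
Let $\br$ be a scale sequence and $c=c(\br)$. Then $\cK(\br)$ has a compact translation cover of measure at most $\big(2^{14}c\log(e/c)\big)^d$.
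\end{proposition}

\begin{proof}
Coordinate projections do not increase diameters. Thus if $E$ is a cover in dimension one, then $E^d$ is a cover in dimension $d$, and we may assume that $d=1$.

Let $\eta_k$ be the least dyadic number with $\eta_k\ge r_k$. Apply Lemma~\ref{lem:periodic} with $M_k=2^k$, and set
\[
E_m=[0,2]\cap F_1\cap\cdots\cap F_m,\qquad E=\bigcap_mE_m.
\]
Given $K\in\cK(\br)$, translate it into $[0,1]$ and use part (2) of the lemma with $K_k=K$ for all $k$. This shows that the compact set $E$ is a translation cover.

Up to finitely many points, $E_{m-1}$ is a union of intervals $[j\eta_{m-1},(j+1)\eta_{m-1}]$, each of which is a full period of $F_m$. Hence $|E_m|\le2\prod_{k\le m}\beta(2^k,q_k)$. Put $\sigma_m=\sum_{k=1}^m2^{-k}\log q_k$. We have
\[
\prod_{k=1}^m\big(2e^22^{4k}\big)^{2^{-k}}\le2^9e^2,\qquad
\prod_{k=1}^m(1+\log q_k)^{2^{-k}}\le1+\sigma_m.
\]
The second estimate is the weighted inequality of arithmetic and geometric means, with the remaining weight $2^{-m}$ placed on the number $1$. Consequently
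\[
|E_m|\le2^{13}(1+\sigma_m)e^{-\sigma_m}.
\]
By \eqref{eq:logc}, $\sigma_m\to\log(1/c')$, where $c'=c((\eta_k)_k)$ satisfies $c\le c'\le2c$. Letting $m\to\infty$ completes the proof.
\end{proof}

\section{An Inequality for Geometric Means}\label{sec:gm}

Given an integrable weight $\phi$ on $\R^d$, we now construct a map $f$ for which the geometric mean of $\phi$ is bounded along every copy of $f$ at once. Throughout the section, $\mu$ is a Borel probability measure on a compact set $T$, the map $f_0:T\to\R^d$ is continuous, and $R:=1+\max_T\|f_0\|$.

\subsection{Perturbations and Motions}

\begin{definition}\label{def:scheme}
A \emph{perturbation scheme} consists of the following data for each $k\ge1$:
\begin{enumerate}
\item a finite family $\cP_k$ of Borel sets $P\subset T$ with $\mu(P)\le2^{-k}$;
\item continuous functions $\chi_P:T\to[0,1]$, $P\in\cP_k$, with $\chi_P=1$ on $P$ and $\chi_P\chi_{P'}=0$ for distinct $P,P'\in\cP_k$;
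\item an amplitude $a_k>0$, where $a_1\le1/4$ and $a_{k+1}\le2^{-k-2}a_k$.
\end{enumerate}
A \emph{perturbation} of $f_0$ is a map $f=\lim_kf_k$, where
\[
f_k=f_{k-1}+a_k\sum_{P\in\cP_k}\chi_P\,\xi_{k,P},\qquad \xi_{k,P}\in[-1,1]^d.
\]
We write $W_k:=T\setminus\bigcup_{P\in\cP_k}P$, $w_k:=\mu(W_k)$ and $\kappa_k:=4a_k/a_{k+1}$.
\end{definition}

The limit is uniform, since $\sum_{j\ge k}a_j\le\frac87a_k$. Let $b_k:=(1+2^{-k})a_k$. For $k\ge0$, let $\delta_k$ be the largest dyadic number not exceeding $2^{-k-3}a_{k+1}/(dR+1)$. Both $b_{k+1}$ and $2(dR+1)\delta_{k-1}$ are at most $2^{-k-1}a_k$, so
\begin{equation}\label{eq:nest}
a_k+b_{k+1}+2(dR+1)\delta_{k-1}\le b_k.
\end{equation}
The definitions also give
\begin{equation}\label{eq:ratios}
\frac{b_k}{b_{k+1}}\le\kappa_k,\qquad 1\le\frac{\delta_{k-1}}{\delta_k}\le\kappa_k,\qquad
\frac{a_1}{16(dR+1)}\le\delta_0\le\min\Big\{b_1,\frac1{2d}\Big\}.
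\end{equation}

We treat two families $G$ of motions simultaneously, each depending on $D$ real parameters:
\begin{itemize}
\item[\bf (G1)] the translations $x\mapsto x+v$, with $D=d$;
\item[\bf (G2)] the maps $x\mapsto x+Bx+v$ with $v\in\R^d$ and $B\in[0,\delta_0)^{d\times d}$, with $D=d^2+d$.
\end{itemize}
The matrix $B$ has operator norm at most $1/2$ for the maximum norm. Hence $(I+B)^{-1}$ has norm at most $2$, and $|\det(I+B)|\ge2^{-d}$. Finally, put
\begin{equation}\label{eq:theta}
\Pi:=\prod_{k\ge1}\kappa_k^{\,D2^{-k}+dw_k},\qquad
\theta:=\frac1\Pi\Big(\frac{a_1}{64e(dR+1)}\Big)^d.
\end{equation}

\subsection{The Inequality}

\begin{theorem}\label{thm:gm}
Suppose that $\Pi<\infty$, and let $\phi:\R^d\to(0,\infty]$ be lower semicontinuous and integrable. There is a perturbation $f$ of $f_0$ such that
\[
\exp\int_T\log\phi\big(g(f(t))\big)\,d\mu(t)\le\frac1\theta\int_{\R^d}\phi\qquad\text{for all }g\in G.
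\]
\end{theorem}

To prove this we discretize $G$ and smooth $\phi$ at matching scales. For $g\in G$, let $[g]_k\in G$ be obtained by rounding each parameter down to a multiple of $\delta_k$, and let $G_k$ be the countable set of all such maps. The set $G_0$ consists of the translations by $\delta_0\Z^d$. By \eqref{eq:ratios}, each fibre of the rounding map $G_k\to G_{k-1}$ has $(\delta_{k-1}/\delta_k)^D\le\kappa_k^D$ elements. For $g\in G_k$ define
\[
u_k(g,x):=\frac1{(2b_{k+1})^d}\int_{g(Q(x,b_{k+1}))}\phi,\qquad
X_k(g):=\exp\int_T\log u_k\big(g,f_k(t)\big)\,d\mu(t).
\]
The function $u_k(g,\cdot)$ is positive, finite and continuous, so $0<X_k(g)<\infty$. The main step is the following.

\begin{lemma}\label{lem:step}
Let $k\ge1$ and suppose that $f_{k-1}$ has been chosen. Then the vectors $\xi_{k,P}$ can be chosen so that
\[
\|X_k\|_{\ell^{2^k}(G_k)}\le(1+2^{-k})^d\,\kappa_k^{\,D2^{-k}+dw_k}\,\|X_{k-1}\|_{\ell^{2^{k-1}}(G_{k-1})}.
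\]
\end{lemma}

We first deduce the theorem, and then return to the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:gm}]
For fixed $x$, a point of $\R^d$ lies in at most $(2b_1/\delta_0+1)^d\le(4b_1/\delta_0)^d$ of the cubes $Q(x+v,b_1)$ with $v\in\delta_0\Z^d$. By Jensen's inequality,
\[
\|X_0\|_{\ell^1(G_0)}\le\int_T\sum_{g\in G_0}u_0(g,f_0(t))\,d\mu(t)\le\Big(\frac2{\delta_0}\Big)^d\int\phi.
\]
Choose $f_1,f_2,\ldots$ successively by Lemma~\ref{lem:step}, and let $f$ be their limit. Since $\prod_{k\geq1}(1+2^{-k})\le e$, for every $g\in G$ and every $k$ we have
\begin{equation}\label{eq:Xbound}
X_k([g]_k)\le\|X_k\|_{\ell^{2^k}(G_k)}\le\Big(\frac{2e}{\delta_0}\Big)^d\,\Pi\int\phi.
\end{equation}

Fix $g\in G$. The set $[g]_k(Q(f_k(t),b_{k+1}))$ has volume at least $2^{-d}(2b_{k+1})^d$, and it converges to the point $g(f(t))$ as $k\to\infty$. By lower semicontinuity,
\[
\liminf_{k\to\infty}u_k\big([g]_k,f_k(t)\big)\ge2^{-d}\phi\big(g(f(t))\big).
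\]
All these sets lie in one compact set, on which $\phi$ is bounded below by a positive constant. The functions $\log u_k([g]_k,f_k(\cdot))$ are therefore uniformly bounded below. Fatou's lemma and \eqref{eq:Xbound} now give
\[
\exp\int_T\log\phi(g(f(t)))\,d\mu(t)\le\Big(\frac{4e}{\delta_0}\Big)^d\,\Pi\int\phi,
\]
and the lower bound for $\delta_0$ in \eqref{eq:ratios} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Put $p=2^k$ and $\lambda=(1+2^{-k})^d$. Fix $g\in G_k$ and write $g^*=[g]_{k-1}$.

We begin with two estimates at a single point $x=f_{k-1}(t)$. Let $Q'=Q(x,a_k+b_{k+1})$. Each $z\in Q'$ satisfies $\|z\|\le\max_T\|f_0\|+2\sum_ja_j\le R$. Thus $\|g(z)-g^*(z)\|\le(dR+1)\delta_{k-1}$, and so
\[
\|(g^*)^{-1}(g(z))-z\|\le2(dR+1)\delta_{k-1}.
\]
By \eqref{eq:nest} we have $g(Q')\subset g^*(Q(x,b_k))$, which gives
\begin{equation}\label{eq:mass}
\int_{g(Q')}\phi\le(2b_k)^d\,u_{k-1}(g^*,x).
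\end{equation}
For every $\xi\in[-1,1]^d$ the cube $Q(x+a_k\xi,b_{k+1})$ lies in $Q'$. Hence, by \eqref{eq:mass} and \eqref{eq:ratios},
\begin{equation}\label{eq:crude}
u_k(g,x+a_k\xi)\le\kappa_k^d\,u_{k-1}(g^*,x).
\end{equation}
If $\xi$ is uniformly distributed on $[-1,1]^d$, a given point of $g(Q')$ belongs to $g(Q(x+a_k\xi,b_{k+1}))$ with probability at most $(b_{k+1}/a_k)^d$. By Tonelli's theorem and \eqref{eq:mass},
\begin{equation}\label{eq:mean}
\E\,u_k(g,x+a_k\xi)\le\frac1{(2a_k)^d}\int_{g(Q')}\phi\le\lambda\,u_{k-1}(g^*,x).
\end{equation}

Now let the $\xi_{k,P}$ be independent and uniform on $[-1,1]^d$, and consider the ratio
\[
Y(t)=\frac{u_k(g,f_k(t))}{\lambda\,u_{k-1}(g^*,f_{k-1}(t))}.
\]
By \eqref{eq:crude}, $Y\le\kappa_k^d$ everywhere, and in particular on $W_k$. The sets $P\in\cP_k$ are disjoint. For $t\in P$ we have $f_k(t)=f_{k-1}(t)+a_k\xi_{k,P}$, so $Y(t)$ depends only on $\xi_{k,P}$, and $\E Y(t)\le1$ by \eqref{eq:mean}. If $\mu(P)>0$, two applications of Jensen's inequality yield
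\[
\E\exp\Big(p\int_P\log Y\,d\mu\Big)
\le\E\Big[\Big(\frac1{\mu(P)}\int_PY\,d\mu\Big)^{p\mu(P)}\Big]\le1,
\]
where the second uses $p\mu(P)\le1$. Multiplying over $P$ by independence, and including the contribution of $W_k$, we obtain
\[
\E\,X_k(g)^p\le\lambda^p\,\kappa_k^{\,dpw_k}\,X_{k-1}(g^*)^p.
\]
We sum over $g\in G_k$. Each $g^*$ occurs at most $\kappa_k^D$ times, so
\[
\E\,\|X_k\|_{\ell^p(G_k)}^p\le\lambda^p\,\kappa_k^{\,D+dpw_k}\,\|X_{k-1}\|_{\ell^p(G_{k-1})}^p.
\]
Some choice of the $\xi_{k,P}$ satisfies this bound without the expectation. It remains to take $p$-th roots and use $\|X_{k-1}\|_{\ell^p}\le\|X_{k-1}\|_{\ell^{p/2}}$.
\end{proof}

\subsection{From Weights to Sets}

\begin{corollary}\label{cor:sets}
Suppose that $\Pi<\infty$, and let $E\subset\R^d$.
\begin{enumerate}
\item If $|E|<\theta$, there is a perturbation $f$ such that $g(f(T))\not\subset E$ for all $g\in G$.
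\item If $|E|=0$ and $G$ is the family {\bf (G2)}, there is a perturbation $f$ such that
\[
\mu\{t:g(f(t))\in E\}=0\qquad\text{for all }g\in\Aff.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), choose an open set $U\supset E$ and $\epsilon>0$ such that $\phi(x)=\mathbf 1_U(x)+\epsilon e^{-|x|}$ has integral less than $\theta$. The geometric means in Theorem~\ref{thm:gm} are then less than $1$, whereas $\phi\ge1$ on $E$.

For (2), let $E'$ be the union of the sets $\gamma(E)$ over all $\gamma\in\Aff$ with rational coefficients. This is a null set, so there are open sets $U_j\supset E'$ with $|U_j|\le2^{-j}$. Apply Theorem~\ref{thm:gm} to
\[
\phi(x)=e^{-|x|}+\sum_{j\ge1}\mathbf 1_{U_j}(x),
\]
which is infinite on $E'$. For $g\in G$, the function $\log\phi(g(f(\cdot)))$ is bounded below and has finite integral. Thus $\mu\{t:g(f(t))\in E'\}=0$. Since $G$ has nonempty interior in $\Aff$, every $g\in\Aff$ satisfies $\gamma g\in G$ for some rational $\gamma$. Finally, $g(f(t))\in E$ implies $\gamma g(f(t))\in E'$.
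\end{proof}

\section{Lower Bounds for Covers}\label{sec:lower}

We now apply Corollary~\ref{cor:sets} to two perturbation schemes. The first follows the generations of a Cantor set and gives explicit bounds. The second uses shifted grids and gives smooth maps on general domains.

\subsection{Uniform Cantor Sets}

\begin{proposition}\label{prop:lower}
Let $\br$ be separated and $c=c(\br)$. There is a constant $\alpha_d>0$, depending only on $d$, such that
\[
\mtr\big(\cL(C(\br))\big)\ge\big(2^{-18}d^{-3/2}c\big)^d,\qquad
\mco\big(\cL(C(\br))\big)\ge\alpha_d\,c^{\,d^2+d}.
\]
\end{proposition}

\begin{proof}
We may assume that $c>0$. Let $T=C(\br)$ carry its natural measure, and let $f_0=0$, so that $R=1$. Let $\cP_k$ consist of the intersections of $T$ with the intervals of generation $k$, and let $\chi_P=\mathbf 1_P$. These functions are continuous on $T$, and $w_k=0$. Take
\[
a_1=\frac1{8\sqrt d},\qquad a_{k+1}=2^{-k-2}\,\frac{r_k}{r_{k-1}}\,a_k,
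\]
so that $a_k\le a_1r_{k-1}$. If $s$ and $t$ are first separated at generation $k$, then by \eqref{eq:sep} every perturbation satisfies
\[
|f(s)-f(t)|\le2\sqrt d\sum_{j\ge k}a_j\le\tfrac27r_{k-1}\le|s-t|.
\]
Thus $f(T)\in\cL(T)$. Moreover $\kappa_k=2^{k+4}r_{k-1}/r_k$, so \eqref{eq:logc} gives $\Pi=(2^6/c)^D$ and
\begin{equation}\label{eq:thetacantor}
\theta=\big(2^9e\sqrt d\,(d+1)\big)^{-d}\,(2^{-6}c)^D.
\end{equation}
By Corollary~\ref{cor:sets}(1) for the family {\bf (G1)}, each translation cover has measure at least $\theta$ with $D=d$. As $e(d+1)\le8d$, this is the first bound.

For the second bound take the family {\bf (G2)}, noting that $\delta_0$ depends only on $d$. For each orthogonal matrix $O$ there is an invertible matrix $H$ with $HO-I\in(0,\delta_0)^{d\times d}$, and the same $H$ works in a neighbourhood of $O$. By compactness, finitely many matrices $H_1,\ldots,H_m$, depending only on $d$, suffice for all $O$. If $E$ is a congruence cover, every member of $\cL(T)$ is therefore carried into $\bigcup_iH_iE$ by some element of $G$. Corollary~\ref{cor:sets}(1) gives $|E|\sum_i|\det H_i|\ge\theta$, and we use \eqref{eq:thetacantor} with $D=d^2+d$.
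\end{proof}

\subsection{Dini Measures}

\begin{definition}
A Borel probability measure $\mu$ on $\R^n$ is a \emph{Dini measure} if
\[
\int_0^1\omega_\mu(\rho)\,\frac{d\rho}\rho<\infty.
\]
\end{definition}

\begin{theorem}\label{thm:dini}
Let $\mu$ be a Dini measure on a compact set $T\subset\R^n$, let $f_0:T\to\R^d$ be continuous, and let $E\subset\R^d$ be a null set. For every integer $J\ge0$ and every $\epsilon>0$ there is $\psi\in C_c^\infty(\R^n,\R^d)$ with $\|\psi\|_{C^J}<\epsilon$ such that
\[
\mu\big\{t\in T:g\big(f_0(t)+\psi(t)\big)\in E\big\}=0\qquad\text{for all }g\in\Aff.
\]
In particular, every affine cover for $\cL(T)$ has positive outer measure.
\end{theorem}

\begin{proof}
Since $\omega_\mu$ is nondecreasing, $\sum_{m\ge0}\omega_\mu(2^{-m})<\infty$. Let $m_k$ be the least integer $m\ge0$ with $\omega_\mu(2^{-m})\le2^{-k}$. Then
\begin{equation}\label{eq:mk}
\sum_{k\ge1}2^{-k}m_k=\sum_{m\ge0}\ \sum_{k\geq1:\,2^{-k}<\omega_\mu(2^{-m})}2^{-k}\le2\sum_{m\ge0}\omega_\mu(2^{-m})<\infty.
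\end{equation}

For each $k$, tile $\R^n$ by a grid of cubes of side $2^{-m_k}$, and shrink each cube about its centre by the factor $1-2^{-k}/n$. Under a uniformly random shift of the grid, a given point misses all the shrunken cubes with probability at most $2^{-k}$. We may thus fix a shift for which their complement has $\mu$-measure at most $2^{-k}$. Let $\cP_k$ consist of the nonempty intersections of $T$ with the shrunken cubes. Then $\mu(P)\le2^{-k}$ for $P\in\cP_k$, and $w_k\le2^{-k}$.

Put $s_k=k+m_k+1$. For $P\in\cP_k$ choose a smooth function $\chi_P:\R^n\to[0,1]$ that equals $1$ on the shrunken cube, is supported in the interior of the original cube, and satisfies $\|\chi_P\|_{C^j}\le C_{n,j}2^{js_k}$ for all $j$. By \eqref{eq:mk} there are numbers $J_k\ge1$ with $J_k\to\infty$ and $\sum_k2^{-k}J_ks_k<\infty$. For a parameter $a\in(0,1]$, set
\[
a_k=a\prod_{i=1}^k2^{-J_is_i}.
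\]
Since $s_k\ge k+1$, these amplitudes satisfy the conditions of Definition~\ref{def:scheme}. Furthermore, $\log_2\kappa_k=2+J_{k+1}s_{k+1}$, so $\Pi<\infty$.

Corollary~\ref{cor:sets}(2) now provides a perturbation $f_0+\psi$ with the required property, where $\psi=\sum_ka_k\sum_P\chi_P\xi_{k,P}$. This function vanishes at distance more than $\sqrt n$ from $T$. At each level the supports are disjoint, so
\[
\|\psi\|_{C^j}\le a\sqrt d\,C_{n,j}\sum_{k\ge1}2^{(j-J_k)s_k}.
\]
The series converges for every $j$ and does not depend on $a$. Hence $\psi$ is smooth, and $\|\psi\|_{C^J}<\epsilon$ if $a$ was chosen small enough.

For the last assertion, take $f_0=0$ and make $\psi$ small enough in $C^1$ to be $1$-Lipschitz.
\end{proof}

When $n=d$ we may take $f_0$ to be the identity. The image that does not fit into $E$ is then obtained from $T$ by a diffeomorphism of $\R^d$ arbitrarily close to the identity.

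A \emph{gauge} is a continuous nondecreasing function $h:[0,1]\to[0,\infty)$ that vanishes exactly at $0$.

\begin{corollary}\label{cor:gauge}
Let $h$ be a gauge with $\int_0^1h(\rho)\,d\rho/\rho<\infty$, and let $T\subset\R^n$ be compact with $\cH^h(T)>0$. Then every affine cover for $\cL(T)$ has positive outer measure.
\end{corollary}

\begin{proof}
By Frostman's lemma~\cite[Section 3.1]{BP}, $T$ carries a probability measure $\mu$ with $\omega_\mu(\rho)\le Ch(\rho)$ for some constant $C$ and all $\rho\le1$. This is a Dini measure, so Theorem~\ref{thm:dini} applies.
\end{proof}

\section{Sharpness}\label{sec:sharp}

This section shows that the hypotheses of Corollary~\ref{cor:gauge} and Theorem~\ref{thm:dini} cannot be relaxed in either of the two natural ways.

\subsection{The Integral Condition}
The regularity assumption in the next statement holds for all sufficiently slowly decaying concave gauges of logarithmic type, such as the borderline example $h(\rho)=1/\log(e^2/\rho)$.

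\begin{proposition}
Let $h$ be a gauge such that $h(\rho)/\sqrt\rho$ is nonincreasing and $\int_0^1h(\rho)\,d\rho/\rho=\infty$. Then there is a compact set $T\subset\R$ with $\cH^h(T)>0$ for which $\cL(T)$ has a compact translation cover of measure zero.
\end{proposition}

\begin{proof}
Normalize so that $h(1)=1$, put $r_0=1$, and choose $r_k$ with $h(r_k)=2^{-k}$. The monotonicity assumption gives $r_k\le r_{k-1}/4$, so we may let $T=C(\br)$. If $r_k/3\le\rho<r_{k-1}/3$, then by \eqref{eq:omega} the natural measure satisfies
\[
\omega_\mu(\rho)\le h(r_k)\le h(3\rho)\le\sqrt3\,h(\rho).
\]
Summing over any cover of $T$ by small sets shows that $\cH^h(T)>0$. On the other hand,
\[
\infty=\int_0^1h(\rho)\,\frac{d\rho}\rho\le\sum_{k\ge1}2^{-k+1}\log\frac{r_{k-1}}{r_k}.
\]
Thus $c(\br)=0$ by \eqref{eq:logc}, and Proposition~\ref{prop:upper} applies.
\end{proof}

\subsection{Domains of Positive Capacity}
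Theorem~A might suggest that positive capacity always implies {\bf (P)}. This fails if different parts of the domain take turns being thin.

\begin{proposition}\label{prop:example}
There is a compact set $T\subset\R$ of positive logarithmic capacity for which $\cL(T)$ has a translation cover of measure zero.
\end{proposition}

\begin{proof}
For $k\ge1$, let $\omega_k$ be the binary expansion of $k$ with its leading digit removed. This word has length $j_k=\lfloor\log_2k\rfloor$, and every finite binary word occurs as some $\omega_k$. Let $L_0=0$ and $L_k=\lceil2^k/\sqrt k\,\rceil$; this sequence is nondecreasing.

Define intervals $I_w$, indexed by binary words, as follows. The empty word corresponds to $[0,1]$, and $I_{w0}$ and $I_{w1}$ lie at the two ends of $I_w$. For a word $w$ of length $k\ge1$, the ratio of the length of $I_w$ to that of its parent is $2^{-2-L_k}$ if $w$ begins with $\omega_k$, and $2^{-2}$ otherwise. Let $T$ be the resulting Cantor set, and let $\mu$ give mass $2^{-k}$ to each interval of generation $k$.

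Let $s,t$ be independent with law $\mu$, and let $w$ be the longest common prefix of their codes. Then $|s-t|\ge|I_w|/2$. The word $w$ has length at least $k$ with probability $2^{-k}$. The probability that it also begins with $\omega_k$ is $2^{-k-j_k}\le2^{-k+1}/k$. Therefore
\[
\E\log_2\frac1{|s-t|}\le1+\sum_{k\ge1}\Big(2\cdot2^{-k}+\frac{2^{-k+1}L_k}{k}\Big)<\infty,
\]
and $T$ has positive capacity.

Now let $T_k=T\cap I_{\omega_k}$. Every point of $T$ lies in infinitely many $T_k$, and $T_k$ is covered by $M_k=2^{k-j_k}\le2^{k+1}/k$ intervals of length at most $\eta_k=2^{-L_k}$. Let $F_k$ be the sets given by Lemma~\ref{lem:periodic} for these data. For large $k$ we have $L_k-L_{k-1}\ge2^k/(4\sqrt k)$. Since $\log(eq)\le2\sqrt q$, the density of $F_k$ is then at most
\[
(4e^2M_k^4)^{1/M_k}\,q_k^{-1/(2M_k)}\le C\,2^{-\sqrt k/16}
\]
for an absolute constant $C$. Each $F_k$ has period $1$ and the densities are summable, so $E=\limsup_kF_k$ is a null set by the Borel--Cantelli lemma.

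If $f:T\to\R$ is $1$-Lipschitz, Lemma~\ref{lem:periodic}(2) gives $v$ with $f(T_k)+v\subset F_k$ for all $k$, and hence $f(T)+v\subset E$. Applying this to each coordinate shows that $E^d$ is a translation cover for $\cL(T)$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

For uniform Cantor sets, and for families defined by covering numbers, the upper and lower bounds meet. We collect them in the formal version of Theorem~A.

\begin{theorem}\label{thm:main}
Let $\br$ be a scale sequence and $c=c(\br)$. Let $\cF$ be $\cK(\br)$ or, if $\br$ is separated, $\cL(C(\br))$.
\begin{itemize}
\item[\bf (N)] If $c=0$, then $\cF$ has a compact translation cover of measure zero.
\item[\bf (P)] If $c>0$, then every affine cover for $\cF$ has positive outer measure. Moreover,
\begin{gather*}
\big(2^{-20}d^{-3/2}c\big)^d\le\mtr(\cF)\le\big(2^{14}c\log(e/c)\big)^d,\\
\alpha_d\,(c/3)^{d^2+d}\le\mco(\cF)\le\mtr(\cF).
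\end{gather*}
\end{itemize}
In particular, $\cL(C(\br))$ has a null cover of any of the three kinds if and only if $C(\br)$ has logarithmic capacity zero.
\end{theorem}

\begin{proof}
Since $\cF\subset\cK(\br)$, Proposition~\ref{prop:upper} gives {\bf (N)} and the upper bounds.

For the lower bounds, put $\br'=\br$ if $\cF=\cL(C(\br))$, and $r_k'=3^{-k}r_k$ otherwise. In both cases $\br'$ is separated, $\cL(C(\br'))\subset\cF$ and $c(\br')\ge c/3$. The two lower bounds now follow from Proposition~\ref{prop:lower}. By \eqref{eq:omega} and \eqref{eq:logc}, the natural measure $\mu$ of $C(\br')$ satisfies
\[
\int_0^{1/3}\omega_\mu(\rho)\,\frac{d\rho}\rho\le\log\frac1{c(\br')}<\infty,
\]
so Theorem~\ref{thm:dini} gives the statement about affine covers. The last assertion follows from Lemma~\ref{lem:cap}.
\end{proof}

Three questions remain open.
\begin{itemize}
\item Which compact sets $T$, with no uniformity assumed, satisfy {\bf (N)}? Theorem~\ref{thm:dini} gives a necessary condition and Proposition~\ref{prop:upper} a sufficient one, while Proposition~\ref{prop:example} shows that zero capacity is not necessary. Is it sufficient?
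\item Can the factor $\log(e/c)$ be removed? It enters only through the union bound in Lemma~\ref{lem:universal}.
\item For congruence covers we have only placed the exponent of $c$ between $d$ and $d^2+d$. Is the correct value $d(d+1)/2$, the dimension of the isometry group?
\end{itemize}

\end{document}
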